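\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ip}{[1/p]}
\newcommand{\bp}[1]{BP\langle #1\rangle}
\newcommand{\stk}[1]{\stackrel{#1}{\longrightarrow}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
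\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Complex cobordism and $K$-theory for thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on stable categories of $p$-power torsion objects, extension of scalars from the sphere to $MU$ induces an equivalence on algebraic $K$-theory, and on every other localising invariant, once $p$ is inverted. No connectivity or regularity is assumed. It follows that the mod $\ell$ $K$-theory of a ring spectrum in which $\ell$ is invertible is unchanged by smashing with $MU$, and that the telescope conjecture holds away from $p$ for all localising invariants, with arbitrary coefficients. We also obtain an algebraic formula, away from $p$, for the $K$-theory of the chromatic thick subcategories over any commutative ring spectrum with even and regular $MU$-homology. For the sphere this proves a calculation announced by Burklund and Levy.
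\end{abstract}

\maketitle

\section{Introduction}

Chebolu \cite{Ch1} showed that thick subcategories of finite spectra have Krull-Schmidt decompositions, and that their Grothendieck groups split accordingly. What remains is the $K$-theory of the indecomposable pieces, namely the categories $\C_n$ of finite $p$-local spectra of type at least $n$. The problem of computing $K_0(\C_n)$ goes back to Adams \cite{Ad}, and by Thomason's theorem \cite{Th} it amounts to classifying triangulated subcategories; see \cite{Ch2}. The spectra $K(\C_n)$ were introduced by Waldhausen \cite{Wa}.

The thick subcategories themselves were classified by passing to complex cobordism \cite{DHS,HS}. In this paper we show that, away from $p$, the same passage loses nothing in $K$-theory. This turns out to be true for every torsion category and every localising invariant. Throughout, a \emph{category} is a small idempotent complete stable $\infty$-category, a \emph{ring} is an $\mathbb E_1$-ring spectrum, and $\D\otimes A$ is short for $\D\otimes\Perf(A)$.

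\begin{defn}
A category is \emph{$p$-torsion} if the identity of each object is killed by a power of $p$. A sequence $\A\to\B\to\C$ of categories is \emph{exact} if $\A$ is a thick subcategory of $\B$ and $\C$ is the idempotent completion of $\B/\A$. A \emph{localising invariant} \cite{BGT} is a functor from categories to spectra which preserves filtered colimits and sends exact sequences to cofibre sequences. The main example is nonconnective algebraic $K$-theory, denoted $K$.
\end{defn}

Our main result is the following.

\begin{thm}\label{th:main}
Let $\D$ be a $p$-torsion category and let $E$ be a localising invariant. Then the unit $S\to MU$ induces an equivalence
\[ E(\D)\ip\simeq E(\D\otimes MU)\ip. \]
\end{thm}

\begin{cor}\label{cor:ell}
Let $A$ be any ring in which the prime $\ell$ is invertible. Then $K(A)/\ell\to K(A\wedge MU)/\ell$ is an equivalence.
\end{cor}

For the $K$-theory of a connective ring, these statements follow from the theorem of Dundas, Goodwillie and McCarthy \cite{DGM}. That theorem does not apply to $\C_n$ when $n\ge2$, nor to telescopic localisations. In the telescopic case even the $MU$-based Adams tower fails to converge, since the telescope conjecture is false at heights $n\ge 2$ \cite{BHLS}. Nevertheless theorem \ref{th:main} has the following consequence. Here $L_n$ is $E(n)$-localisation at the prime $p$, and $L_n^f$ is its finite version.

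\begin{thm}\label{th:telescope}
For every category $\D$, every localising invariant $E$ and every $n\ge0$, the natural map
\[ E(\D\otimes L_n^fS)\ip\longrightarrow E(\D\otimes L_nS)\ip \]
is an equivalence. In particular $K(L_n^fA)\ip\simeq K(L_nA)\ip$ for every ring $A$.
\end{thm}

The next theorem turns the $K$-theory of thick subcategories into commutative algebra. We call a graded commutative ring \emph{regular} if it is a filtered colimit, along flat maps, of graded regular Noetherian rings. Let $I_n=(p,v_1,\dots,v_{n-1})$. Write $G^{\gr}$ for Quillen's $K$-theory of finitely presented graded modules, and $t$ for the shift of grading.

\begin{thm}\label{th:formula}
Let $A$ be an $\mathbb E_\infty$-ring such that $MU_*A$ is concentrated in even degrees and $\Lambda=MU_{2*}A$ is regular. For each $n\ge1$ there is a cofibre sequence
\[ G^{\gr}(\Lambda/I_n)\ip\xrightarrow{\ 1-t\ }G^{\gr}(\Lambda/I_n)\ip\longrightarrow K(\C_n\otimes A)\ip. \]
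\end{thm}

For $A=S$ the answer is expressed by Chebolu's Euler characteristic \cite{Ch2},
\[ \chi_n(X)=\sum_i(-1)^i\log_p|\bp{n-1}_iX|,\qquad X\in\C_n. \]

\begin{cor}\label{cor:finite}
For all $p$ and all $n\ge1$ we have $K(\C_n)\ip\simeq K(\Fp)\ip$. On $K_0$ the equivalence is given by $\chi_n$.
\end{cor}

We should say how these results relate to earlier work. The groups $K_0(\C_0)$ and $K_0(\C_1)$ are infinite cyclic \cite{Ch2}. Levy \cite{Le} described $K(\C_2)$ and $K(L_1S_p)$ integrally in terms of topological cyclic homology. In the introduction to that paper he announced joint work with Burklund, which states corollary \ref{cor:finite} and calculates $K(L_n^fS_p)\ip\simeq K(L_nS_p)\ip$; see also \cite{CH}. These statements about the sphere are therefore due to them. We do not know of a written proof, nor how their argument compares with ours. The contribution of this paper is the general principle of theorem \ref{th:main}, together with its consequences for arbitrary categories, rings and invariants. We do not determine the $p$-primary part of $K_0(\C_n)$.

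Our approach does not use descent. Ravenel's spectra $X(m)$ build $MU$ from the sphere by adjoining one twisted polynomial variable at a time, and we show that each step is invisible to $E\ip$. For an ordinary polynomial ring in characteristic $p$ this is the theorem of Stienstra and Weibel that $NK_*$ is $p$-primary torsion \cite{We}. For regular rings it resembles Quillen's theorem on filtered rings \cite{Qu}. Our twisted affine lines have neither a zero section nor any regularity. We compactify them to noncommutative projective lines and study the objects supported at infinity. These objects have periodic self maps, by the $p$th power argument which Hopkins and Smith \cite{HS} use for $v_n$-self maps. Comparing such a self map with an iterate of Beilinson's resolution gives the relation in $K$-theory that we need.

The paper is organised as follows. Section \ref{sec:prelim} collects some facts on localising invariants. Twisted polynomial extensions are treated in section \ref{sec:ore}, which is the core of the paper. Theorems \ref{th:main} and \ref{th:telescope} are proved in section \ref{sec:MU}, and theorem \ref{th:formula} in section \ref{sec:even}. We return to finite spectra in section \ref{sec:finite} and close with some questions.

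\section{Localising invariants}\label{sec:prelim}

We write $\map(M,N)$ for the mapping spectrum, $[M,N]$ for its $\pi_0$, and $\Fun$ for exact functors. Modules are left modules, and $E(A)$ means $E(\Perf A)$. We use the following standard facts freely.

\begin{enumerate}
\item \emph{Additivity} \cite{BGT}. The homotopy class of the map $E(F)\colon E(\C)\to E(\D)$ depends only on the class of $F$ in $K_0(\Fun(\C,\D))$, and it does so additively.
\item \emph{Localisation} \cite{Ne}. Suppose that the kernel of a Bousfield localisation of a compactly generated stable $\infty$-category is generated by a set $G$ of compact objects. Then the compact objects in the kernel form the thick subcategory generated by $G$, and passing to compact objects gives an exact sequence. Exact sequences remain exact after tensoring with a category.
\end{enumerate}

The first lemma lets us treat functors as if they were compact objects. It will reduce statements about $E_*$ to statements about $K_0$. Recall that every ring is a filtered colimit of rings which are compact in the $\infty$-category of rings.

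\begin{lemma}\label{le:compact}
Let $U$ be a compact ring and $\PP$ a category. Every object of $\Fun(\Perf U,\PP)$ is compact in $\Fun(\Perf U,\Ind\PP)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the fibre of the multiplication $U\wedge U\to U$. Bimodule maps $\Omega\to N$ classify ring sections of the trivial square-zero extension $U\oplus N\to U$ \cite[\S7.3.5]{HA}. Since $U$ is a compact ring, $\Omega$ is a compact bimodule, and hence so is $U$. The spectrum of natural transformations $F\to G$ is the spectrum of bimodule maps $U\to\map(F(U),G(U))$. If $F(U)$ is compact, this commutes with filtered colimits in $G$.
\end{proof}

The second lemma is well known; compare \cite[Section 3]{Le}. It is not needed for theorem \ref{th:main}.

\begin{lemma}\label{le:truncate}
For a connective ring $R$, let $K(R,\pi_0)$ be the fibre of $K(R)\to K(\pi_0R)$. Then $K(R,\pi_0)\to K(R\ip,\pi_0)$ is an equivalence after inverting $p$.
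\end{lemma}

\begin{proof}
It suffices to check this rationally and modulo each prime $\ell\ne p$. Rationally, $K(R,\pi_0)$ is a shift of the relative cyclic homology of the rationalisation of $R\to\pi_0R$ \cite{Go,DGM}. Modulo $\ell$ it is relative topological cyclic homology \cite{DGM}, which depends only on the $\ell$-completion of this map. Neither is changed by inverting $p$ in $R$.
\end{proof}

Finally, we will often use the following remark. In a ring where $p$ is nilpotent, a unipotent element $u$ satisfies $u^q=1$ for all sufficiently large powers $q$ of $p$.

\section{Ore extensions}\label{sec:ore}

A \emph{filtered spectrum} is a sequence $M=(\cdots\to M_k\to M_{k+1}\to\cdots)$, and $M_k$ is its part of \emph{weight} $k$. Filtered spectra are symmetric monoidal under Day convolution. Set $M(j)_k=M_{j+k}$. The structure maps form a natural map $\tau\colon M(-1)\to M$. Let $c$ be the cone of $\tau$ on the unit; it is a sphere concentrated in weight $0$. Then $c$ is a commutative algebra, $c$-modules are graded spectra, and $c\wedge M=\gr M$ \cite[Section 3]{Lu}.

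Over a filtered ring concentrated in non-negative weights, a module concentrated in a single weight is just a module over the weight zero part. For example, the fibre of $c\wedge c\to c$ is $\Sigma S$ in weight $1$ and zero elsewhere, so it is the $c$-bimodule $\Sigma c(-1)$. Hence each $c$-module $M$ lies in a natural cofibre sequence of $c$-modules
\begin{equation}\label{eq:bockstein}
\Sigma M(-1)\longrightarrow c\wedge M\longrightarrow M .
\end{equation}

\begin{defn}
Let $d$ be an even integer, and let $S[x]$ be the free graded ring on a class $x$ of degree $d$ and weight $1$. Suppose $\A$ is a filtered ring with $\A_k=0$ for $k<0$, and that $\gr\A\simeq R\wedge S[x]$ as graded rings, where $R=\A_0$. Then we call $R\to A=\colim_k\A_k$ an \emph{even Ore extension}.
\end{defn}

\begin{thm}\label{th:ore}
Let $R\to A$ be an even Ore extension, and suppose that $p$ is nilpotent in $\pi_0R$. Then $E(R)\ip\to E(A)\ip$ is an equivalence for every localising invariant $E$.
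\end{thm}

The proof occupies the rest of this section, in which $\D=\Perf(R)$.

\subsection{The projective line}
Let $\F$ be the category of compact filtered $\A$-modules. It is generated by the $\A(j)$. Put $L=\Sigma^d(-1)$. Right multiplication by $x$ is a map of $(\gr\A,R)$-bimodules $L\gr\A\to\gr\A$, and its cone is $R$, concentrated in weight $0$. Let $R\langle k\rangle\in\F$ denote $R$ concentrated in weight $k$.

Let $\F_0\subseteq\F_\tau\subseteq\F$ be the thick subcategories generated by the $R\langle k\rangle$ and by the $(\gr\A)(j)$ respectively. Define $\N\subseteq\PP$ to be the idempotent completions of $\F_\tau/\F_0\subseteq\F/\F_0$. Inverting $\tau$ gives an exact sequence $\F_\tau\to\F\to\Perf(A)$, and hence an exact sequence
\begin{equation}\label{eq:NP}
\N\longrightarrow\PP\longrightarrow\Perf(A).
\end{equation}
Compact filtered spectra act on all these categories, so $\tau$, $L$ and $c$-modules make sense in $\PP$. Define functors $O\colon\D\to\PP$ and $Q\colon\D\to\N$ by
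\[ OX=\A\wedge_RX,\qquad QX=c\wedge OX. \]
They lie in a cofibre sequence
\begin{equation}\label{eq:OQ}
OX(-1)\stk{\tau}OX\longrightarrow QX .
\end{equation}
Since we have divided by $\F_0$, multiplication by $x$ is a natural $c$-linear equivalence
\[ x\colon LQX\stk{\simeq}QX. \]
In particular $\N$ is generated by the single object $QR$.

\begin{lemma}\label{le:sections}
For $j\ge-1$, the natural map $\A_j\to\map_\PP(OR,OR(j))$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\A_{\ge k}\to\A$ be the module which agrees with $\A$ in weights at least $k$ and vanishes below. Its cone is a finite extension of shifts of the $R\langle i\rangle$ with $0\le i<k$. The functor $\colim_k\map(\A_{\ge k},-)$ vanishes on $\F_0$, because the weights of an object of $\F_0$ are bounded. It follows that
\[ \map_\PP(\A,N)\simeq\colim_k\map_\A(\A_{\ge k},N)\qquad\text{for } N\in\F. \]
So it is enough to show that $\map_\A(R\langle i\rangle,\A(j))=0$ for $i\ge0$ and $j\ge-1$.

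The dual of $c$ is $\Sigma^{-1}c(1)$. Hence the forgetful functor from $\gr\A$-modules to $\A$-modules has right adjoint $N\mapsto\Sigma^{-1}(\gr N)(1)$. As $R\langle0\rangle$ is the cone of $x$ on $\gr\A$, the spectrum in question is a shift of the fibre of
\[ x\colon\Sigma^d\gr_{i+j+1}\A\longrightarrow\gr_{i+j+2}\A. \]
This map is an equivalence because $i+j+1\ge0$.
\end{proof}

For $M\in\PP$, let $\Gamma M$ be the $R$-module $\map_\PP(OR,M)$. By the lemma and \eqref{eq:OQ}, the functor $O$ is fully faithful and
\[ \Gamma OX\simeq X,\qquad\Gamma(OX(-1))=0,\qquad\Gamma QX\simeq X. \]
The next lemma is the analogue of Beilinson's resolution.

\begin{lemma}\label{le:beilinson}
The functor $\Gamma$ takes values in $\D$, and there is a cofibre sequence
\[ (O\Gamma LM)(-1)\xrightarrow{\ \delta_M\ }O\Gamma M\longrightarrow M, \]
natural in $M\in\PP$. Moreover $\delta_{QX}\simeq\tau\circ(O\Gamma x)(-1)$, naturally in $X\in\D$.
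\end{lemma}

\begin{proof}
Consider the objects $M$ for which $\Gamma M$ is perfect and the fibre of the counit $O\Gamma M\to M$ has the form $OY(-1)$ with $Y\in\D$. They form a thick subcategory containing $OR$ and $OR(-1)$. This subcategory contains $QR$, and therefore each $QR(j)\simeq\Sigma^{jd}QR$. By \eqref{eq:OQ} it contains each $OR(j)$, so it is all of $\PP$. Thus there is an exact functor $Z\colon\PP\to\D$ and a natural cofibre sequence
\[ (OZM)(-1)\longrightarrow O\Gamma M\longrightarrow M. \]
For $M=QX$ this is the sequence \eqref{eq:OQ}, because $OX\to QX$ is an equivalence on $\Gamma$. In particular $ZQ\simeq\mathrm{id}$.

Since $\Gamma LO=0$, the boundary map is a natural equivalence $\kappa_M\colon\Gamma LM\to\Sigma\Gamma L((OZM)(-1))$. We identify $\Gamma LM$ with $ZM$ by the composite
\[ \Gamma LM\xrightarrow{\ \kappa_{QZM}^{-1}\kappa_M\ }\Gamma LQZM\stk{\Gamma x}\Gamma QZM\simeq ZM. \]
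For $M=QX$ the first arrow is the identity, which gives the last assertion.
\end{proof}

\subsection{Objects supported at infinity}
Fix a compact ring $U$. Let $\D'$, $\N'$ and $\PP'$ be the categories of exact functors from $\Perf U$ to $\D$, $\N$ and $\PP$. All the functors, adjunctions and natural transformations above pass to these categories by composition, and we keep their names.

\begin{prop}\label{prop:key}
The cokernel of $Q\colon K_0(\D')\to K_0(\N')$ is a $p$-primary torsion group.
\end{prop}

\begin{proof}
Let $H$ be the image of this homomorphism. For $M\in\PP'$ we form $M\ip$ and $M[\tau^{-1}]=\colim_jM(j)$ in $\Fun(\Perf U,\Ind\PP)$. The first always vanishes, and the second vanishes if $M\in\N'$. By lemma \ref{le:compact}, $\PP'$ is therefore $p$-torsion, and a power of $\tau$ is null on each object of $\N'$.

\medskip\noindent
\emph{Step 1: reduction modulo $\tau$.} Write $[-,-]^c$ for homotopy classes of $c$-linear maps. For $X,Y\in\D'$ we have
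\begin{equation}\label{eq:clinear}
[QX,QY]^c\cong[OX,QY]\cong[X,\Gamma QY]\cong[X,Y].
\end{equation}
So every $c$-linear map $QX\to QY$ has the form $Qf$. For any $M\in\PP'$, the object $c\wedge M$ is the cone of $c\wedge\delta_M$. This is a $c$-linear map between objects in the image of $Q$, because $QX(-1)\simeq Q\Sigma^{-d}X$ as $c$-modules. Hence $c\wedge M\simeq QY$ for some $Y\in\D'$. It follows that the cone of any power of $\tau$, on any object of $\PP'$, has its class in $H$. In particular, for $M\in\N'$,
\begin{equation}\label{eq:twist}
[M(j)]\equiv[M]\pmod H .
\end{equation}

\medskip\noindent
\emph{Step 2: periodicities.} A \emph{$q$-periodicity} on $M\in\N'$ is an equivalence $v\colon L^qM\to M$. The pairs $(M,v)$ form a stable $\infty$-category $\N'_q$, the equaliser of $L^q$ and the identity. Taking the iterate
\[ v^r=v\circ L^qv\circ\dots\circ L^{(r-1)q}v \]
is an exact functor $\N'_q\to\N'_{qr}$. Two pairs $(M,v)$ and $(N,w)$ determine an automorphism
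\[ \sigma(f)=w\circ L^qf\circ v^{-1} \]
of $[M,N]$. It is natural for maps of pairs, and it is replaced by $\sigma^r$ when $v$ and $w$ are replaced by $v^r$ and $w^r$. A class $f$ lifts to a map of pairs exactly when $\sigma f=f$.

We claim that $(\sigma-1)^2=0$ for the pairs $(QX,x)$ and $(QY,x)$. By \eqref{eq:bockstein} there is an exact sequence
\[ [QX,QY]^c\longrightarrow[QX,QY]\longrightarrow[\Sigma^{1-d}LQX,QY]^c. \]
The sequence \eqref{eq:bockstein} is natural for $c$-linear maps and commutes with smashing by filtered spectra. So $\sigma$ acts on this exact sequence, where $LQX$ has the periodicity $Lx$ composed with the interchange of the two factors of $L\circ L$. The interchange is a self map of a filtered sphere of degree $(-1)^d=1$, so it is homotopic to the identity. Thus $x\colon LQX\to QX$ respects the periodicities, and it identifies the third group equivariantly with $[Q\Sigma^{1-d}X,QY]^c$. By \eqref{eq:clinear} and the naturality of $x$, the operator $\sigma$ is the identity on both outer groups. This proves the claim.

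\medskip\noindent
\emph{Step 3: existence of periodicities.} From now on $q$ is a power of $p$. Let $\U_q$ be the smallest full stable subcategory of $\N'_q$ containing the pairs $(QX,x^q)$. By step 2 and long exact sequences, $\sigma$ is unipotent on $[M,N]$ for any two objects of $\U_q$. This group is killed by a power of $p$, so $\sigma$ has $p$-power order. Hence every map $M\to N$ lifts to a map of pairs once the periodicities are replaced by suitable $p$-power iterates.

It follows that the objects of $\N'$ which underlie an object of some $\U_q$ are closed under shifts and cones. By step 1 they include $\Cone(\tau^r\colon M(-r)\to M)$ for all $M$ and $r$. Taking $r$ large, we see that every $M\in\N'$ is a summand of an object $N$ which has a periodicity $w$ with $(N,w)\in\U_q$.

\medskip\noindent
\emph{Step 4: comparison with $\delta$.} Consider the exact functor $WM=(O\Gamma M)[\tau^{-1}]$ and the natural map $\theta_M=\delta_M\circ\tau^{-1}\colon WLM\to WM$. For $(M,v)\in\N'_q$ define an endomorphism of $WM$ by
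\[ g(M,v)=\theta_M\circ\theta_{LM}\circ\dots\circ\theta_{L^{q-1}M}\circ(Wv)^{-1}. \]
It is natural on $\N'_q$, and its homotopy class depends only on that of $v$. The naturality of $\theta$ gives $g(M,v^r)=g(M,v)^r$. By lemma \ref{le:beilinson} we have $g(QX,x)=1$, and so $g(QX,x^q)=1$. An endomorphism of a cofibre sequence which is nilpotent on two terms is nilpotent on the third. Applying this to $g-1$ shows that $g(N,w)$ is unipotent, hence of $p$-power order, for all $(N,w)\in\U_q$.

Given $M\in\N'$, choose $N=M\oplus M_1$ and $w$ as in step 3. After replacing $w$ by a $p$-power iterate, we may assume that $g(N,w)=1$ and that $\sigma$ fixes the projection onto $M$. Then $w\simeq v\oplus v_1$, and $g(N,w)=g(M,v)\oplus g(M_1,v_1)$. We conclude that $M$ has a $q$-periodicity $v$ with $g(M,v)=1$, for some power $q$ of $p$.

\medskip\noindent
\emph{Step 5: the relation.} Consider the two maps $(O\Gamma L^qM)(-q)\to O\Gamma M$ given by
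\[ \alpha=\delta_M\circ\delta_{LM}(-1)\circ\dots\circ\delta_{L^{q-1}M}(1-q),\qquad\beta=\tau^q\circ(O\Gamma v)(-q). \]
The equation $g(M,v)=1$ says that they agree after inverting $\tau$. By lemma \ref{le:compact}, $\tau^r\alpha\simeq\tau^r\beta$ for some $r$. We compute the class of the cone of this map modulo $H$ in two ways.

The map $\tau^r\beta$ is an equivalence followed by a power of $\tau$, so the class of its cone lies in $H$. On the other hand, the cones of the factors of $\alpha$ are the objects
\[ (L^kM)(-k)=\Sigma^{kd}M(-2k),\qquad 0\le k<q. \]
Since $d$ is even, \eqref{eq:twist} gives $[\Cone(\tau^r\alpha)]\equiv q[M]$. Therefore $q[M]\in H$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:ore}]
The map $Q_*\colon E_*(\D)\to E_*(\N)$ is split injective because $\Gamma Q\simeq\mathrm{id}$. The category $\N$ has a single generator, so it is a filtered colimit of categories $\Perf U$ with $U$ compact. Hence every class in $E_*(\N)$ has the form $M_*(z)$ for some exact functor $M\colon\Perf U\to\N$ and some $z\in E_*(U)$. By proposition \ref{prop:key} and additivity, $qM_*(z)$ lies in the image of $Q_*$ for some power $q$ of $p$. Thus $Q$ induces an equivalence $E(\D)\ip\simeq E(\N)\ip$.

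By lemma \ref{le:beilinson} and additivity, the functors $O$ and $O(-1)$ induce an equivalence $E(\D)\oplus E(\D)\simeq E(\PP)$. By \eqref{eq:OQ}, so do $O$ and $Q$. The exact sequence \eqref{eq:NP} now shows that the composite of $O$ with $\PP\to\Perf(A)$ is an equivalence on $E\ip$. This composite is extension of scalars along $R\to A$.
\end{proof}

\begin{rem}
The parity of $d$ matters. The differential graded algebra $\Fp[x]$ with $|x|=1$ and $\partial x=1$ is acyclic, although it has a filtration whose associated graded ring is $H\Fp\wedge S[x]$.
\end{rem}

\section{Complex cobordism}\label{sec:MU}

Recall that $X(m)$ is the Thom spectrum of $\Omega SU(m)\to\Omega SU\simeq BU$ \cite{DHS}. These spectra form a sequence of $\mathbb E_2$-rings
\[ S=X(1)\to X(2)\to X(3)\to\cdots \]
with colimit $MU$, and $H_*X(m)=\Z[b_1,\dots,b_{m-1}]$ with $|b_i|=2i$. Beardsley \cite{Be} showed that $X(m+1)$ is obtained from $X(m)$ by attaching one multiplicative cell. We include a proof in the form that we need.

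\begin{lemma}\label{le:Xm}
For every ring $R$, the map $R\wedge X(m)\to R\wedge X(m+1)$ is an even Ore extension.
\end{lemma}

\begin{proof}
Smashing a filtration with $R$ reduces us to $R=S$. The $\infty$-category of $X(m)$-modules is monoidal, and $X(m+1)$ is an algebra in it. The lowest homology of the cone of $X(m)\to X(m+1)$ is generated by $b_m$. By the Hurewicz theorem there is a module $C$, obtained from $X(m)$ by attaching one free cell of dimension $2m$, and a map $C\to X(m+1)$ under $X(m)$ which sends a class $y\in H_{2m}C$ on the new cell to $b_m$.

Filter $C$ by placing $X(m)$ in weight $0$ and the new cell in weight $1$. Let $\A$ be the free algebra on the pointed object $X(m)\to C$ in filtered $X(m)$-modules. The functors $\gr$ and $\colim$ are monoidal and preserve colimits, so they commute with this construction. Hence $\gr\A$ is the free $X(m)$-algebra on a class of degree $2m$ and weight $1$, which is $X(m)\wedge S[x]$. Likewise $A=\colim\A$ is free on the underlying pointed module, so there is an algebra map $A\to X(m+1)$.

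The homology spectral sequence of $\A$ is concentrated in even degrees and collapses. Therefore $H_*A$ is a free $H_*X(m)$-module on the powers of $y$. So $A\to X(m+1)$ is a homology isomorphism of connective spectra, and hence an equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
The category $\D$ is the filtered union of its singly generated thick subcategories. So we may assume that $\D=\Perf(R)$, with $p$ nilpotent in $\pi_0R$. By lemma \ref{le:Xm} and theorem \ref{th:ore}, each map
\[ E(R\wedge X(m))\ip\longrightarrow E(R\wedge X(m+1))\ip \]
is an equivalence. Now pass to the colimit over $m$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:ell}]
Let $\F_{tor}$ be the category of finite torsion spectra, and consider the exact sequence
\[ \F_{tor}\otimes A\longrightarrow\Perf(A)\longrightarrow\Perf(A\wedge H\Q). \]
The Krull-Schmidt decomposition of $\F_{tor}$ \cite{Ch1} splits the first term into $p$-torsion categories, one for each prime $p\ne\ell$. Theorem \ref{th:main} applies to each of them. So we may assume that $A$ is rational.

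Now $MU\wedge H\Q$ is a free commutative $\Q$-algebra on even classes $x_i$. The substitution $x_i\mapsto sx_i$, where $s$ is a variable of degree $0$, is a polynomial homotopy between the identity of $A\wedge MU$ and a retraction onto $A$. Mod $\ell$ $K$-theory of differential graded $\Q$-algebras is invariant under such homotopies \cite{Ta}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:telescope}]
For $A=L_n^fS$ and for $A=L_nS$ there is an exact sequence
\[ \C_1\otimes\D\otimes A\longrightarrow\D\otimes A\longrightarrow\D\otimes A\ip. \]
In both cases $A\ip=H\Q$, so it suffices to compare the first terms. These are $p$-torsion, and by theorem \ref{th:main} we may tensor them with $MU$. But $MU\wedge L_n^fS\to MU\wedge L_nS$ is an equivalence. Indeed both localisations are smashing, $MU_{(p)}$ is a wedge of suspensions of $BP$, and $L_n^fBP\simeq L_nBP$ \cite{Ra,Ho}.
\end{proof}

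Taking $\D=\C_n$ shows that the categories of compact $T(n)$-local and compact $K(n)$-local spectra have the same localising invariants away from $p$.

\begin{rem}
The prime $p$ has to be inverted in both theorems. Topological Hochschild homology sends $L_n^fS\to L_nS$ to itself, and this map is not an equivalence for $n\ge2$ \cite{BHLS}. At $p=2$, the map $K_0(\C_2)\to K_0(\C_2\otimes MU)$ misses the class of $MU/(2,v_1)$, because $\chi_2$ takes only even values on finite spectra \cite{Le,CH}.
\end{rem}

\section{Ring spectra with even cobordism}\label{sec:even}

From now on $MU$ is localised at $p$, which does not affect theorem \ref{th:formula}. Thus $MU_*=\Z_{(p)}[x_1,x_2,\dots]$ with $x_{p^k-1}=v_k$. We put $v_0=p$ and write $MU/I_n$ for the smash product over $MU$ of the cones $MU/v_k$ with $0\le k<n$.

\begin{lemma}\label{le:support}
For $n\ge1$, $\C_n\otimes MU$ is the thick subcategory of $\Perf(MU)$ generated by $MU/I_n$.
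\end{lemma}

\begin{proof}
By \cite{HS} there are spectra $V_0=S_{(p)}$ and $V_{k+1}=\Cone(f_k)$, where the self map $f_k$ of $V_k$ induces a power of $v_k$ on $MU_*V_k$, and $V_n$ generates $\C_n$. So $\C_n\otimes MU$ is generated by $MU\wedge V_n$. This module vanishes when any one of $v_0,\dots,v_{n-1}$ is inverted. By the localisation theorem it lies in the thick subcategory generated by $N=MU/I_n$.

Conversely, $v_k$ acts invertibly on $MU\wedge V_k[f_k^{-1}]$, so $N\wedge V_k[f_k^{-1}]=0$ for $k<n$. By compactness $f_k$ is nilpotent on $N\wedge V_k$, which therefore lies in the thick subcategory generated by $N\wedge V_{k+1}$. Hence $N$ is in the thick subcategory generated by $N\wedge V_n$, and so in the one generated by $MU\wedge V_n$.
\end{proof}

The following calculation uses the double speed Postnikov filtration, as in \cite{GIKR}. It combines lemma \ref{le:truncate} with a d\'evissage of the kind introduced by Blumberg and Mandell \cite{BM}.

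\begin{prop}\label{prop:even}
Let $B$ be an $\mathbb E_\infty$-ring with even homotopy such that $\Lambda=\pi_{2*}B$ is regular. Let $I=(a_0,\dots,a_{n-1})$ be an ideal with homogeneous generators, where $a_0=p$. Let $\Perf(B)_I$ be the thick subcategory generated by the Koszul complex $B/(a_0,\dots,a_{n-1})$. Then $K(\Perf(B)_I)\ip$ is the cone of $1-t$ on $G^{\gr}(\Lambda/I)\ip$.
\end{prop}

\begin{proof}
Let $\B$ be the filtered $\mathbb E_\infty$-ring whose weight $k$ part is the $(-2k)$-connective cover of $B$. Its modules are generated by the compact objects $P_j=\Sigma^{2j}\B(j)$. The spectrum $\map(P_j,P_i)$ is connective, and its $\pi_0$ is $\Lambda_{j-i}$. So $\B$-modules have a $t$-structure whose heart is the category of graded $\Lambda$-modules, with homotopy objects
\[ \pi_s^\heartsuit N=\bigoplus_j\pi_s\map(P_j,N). \]
The ring $\bar\B=c\wedge\B$ is the truncation of $\B$ to the heart. Its modules form the derived category of graded $\Lambda$-modules, on which $\Sigma^2(1)$ acts as $t$. Write $i^*$ and $i_*$ for extension and restriction of scalars along $\B\to\bar\B$. Both preserve compact objects.

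The $a_k$ act on $\B$-modules through maps $P_j\to P_0$. Let $\HH$ and $\bar\HH$ be the categories of compact modules, over $\B$ and $\bar\B$ respectively, which vanish when any one of the $a_k$ is inverted. They are generated by the twists of the Koszul complexes on the $a_k$. Let $\HH_\tau\subseteq\HH$ consist of the objects which also vanish when $\tau$ is inverted. The localisation theorem gives an exact sequence
\begin{equation}\label{eq:H}
\HH_\tau\longrightarrow\HH\longrightarrow\Perf(B)_I .
\end{equation}

We first show that $i^*\colon K(\HH)\ip\to K(\bar\HH)\ip$ is an equivalence. For $T\subseteq\{0,\dots,n-1\}$ put $a_T=\prod_{k\in T}a_k$. By repeated localisation, $K(\HH)$ is the total fibre of the cube $T\mapsto K(\Perf\B[a_T^{-1}])$, and similarly for $\bar\HH$. Let $F_T$ be the fibre of
\[ K(\Perf\B[a_T^{-1}])\longrightarrow K(\Perf\bar\B[a_T^{-1}]). \]
The endomorphism ring $R$ of a finite sum of the generators $P_j[a_T^{-1}]$ is connective, and $i^*$ replaces it by $\pi_0R$. So $F_T$ is a filtered colimit of spectra $K(R,\pi_0)$. By lemma \ref{le:truncate}, each map $F_T\to F_{T\cup\{0\}}$ is an equivalence after inverting $p$. Hence the total fibre of the cube $T\mapsto F_T\ip$ vanishes, as required.

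Next we show that
\[ G^{\gr}(\Lambda/I)\simeq K(\bar\HH)\xrightarrow[\simeq]{\ i_*\ }K(\HH_\tau). \]
The ring $\Lambda$ is graded coherent, and its finitely presented graded modules are perfect. It follows that a $\B$-module $N$ belongs to $\HH_\tau$ if and only if $\bigoplus_s\pi_s^\heartsuit N$ is finitely presented and killed by a power of $I$. Indeed, this condition is thick and holds for the generators, which are twists of the Koszul complex over $\bar\B$. Conversely, such an $N$ is a finite extension of shifts of its homotopy objects, and these lie in $i_*\bar\HH$. The same description applies to $\bar\HH$.

So both categories have bounded $t$-structures, and $i_*$ identifies their hearts. Barwick's theorem of the heart \cite{Ba} and Quillen's d\'evissage \cite{Qu} give the asserted equivalences on connective covers. It remains to see that the negative $K$-groups vanish. The group $K_{-1}$ vanishes for every category with a bounded $t$-structure \cite{AGH}. For any category $\C$, the fundamental theorem \cite{Sa} makes $K_{-1-r}(\C)$ a summand of $K_{-1}(\C\otimes S[\Z^r])$. Tensoring $\HH_\tau$ or $\bar\HH$ with $S[\Z^r]$ amounts to replacing $B$ by $B\wedge S[\Z^r]$. Since $\Lambda[\Z^r]$ is again regular, the resulting categories have bounded $t$-structures. Hence all the negative $K$-groups are zero.

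By \eqref{eq:H}, we conclude that $K(\Perf(B)_I)\ip$ is the cone of $i^*i_*$ on $G^{\gr}(\Lambda/I)\ip$. By \eqref{eq:bockstein} and additivity, $i^*i_*$ acts as $1-t^{-1}$. This differs from $1-t$ by an automorphism.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:formula}]
The category $\C_n\otimes A$ is $p$-torsion, so theorem \ref{th:main} gives
\[ K(\C_n\otimes A)\ip\simeq K(\C_n\otimes A\otimes MU)\ip. \]
By lemma \ref{le:support}, the category on the right is $\Perf(MU\wedge A)_{I_n}$. Now apply proposition \ref{prop:even}.
\end{proof}

\section{Finite spectra}\label{sec:finite}

We now deduce the calculations announced by Burklund and Levy, and spell out what they mean for triangulated subcategories.

Let $\T$ be the category of spectra whose total homotopy is a finite $p$-group. It has a bounded $t$-structure with Noetherian heart, so $K(\Fp)\simeq K(\T)$ by \cite{Ba,AGH} and d\'evissage. Take $\bp{n-1}$ to be the quotient of $MU$ by all the $x_i$ other than $v_1,\dots,v_{n-1}$. Then $\bp{n-1}\wedge_{MU}MU/I_n\simeq H\Fp$. By lemma \ref{le:support} we get exact functors
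\[ \C_n\longrightarrow\C_n\otimes MU\xrightarrow{\ \bp{n-1}\wedge_{MU}-\ }\T. \]
Their composite induces a map $K(\C_n)\to K(\Fp)$ which is $\chi_n$ on $K_0$. We call this map $\chi_n$ too.

\begin{proof}[Proof of corollary \ref{cor:finite}]
The ring $MU_*/I_n$ is a polynomial ring over $\Fp$ on generators of positive degree. So $G_*^{\gr}(MU_*/I_n)\cong K_*(\Fp)[t^{\pm1}]$ \cite[\S6]{Qu}. On this group $1-t$ is injective, with cokernel $K_*(\Fp)$. Theorem \ref{th:formula} therefore gives isomorphisms $K_i(\C_n)\ip\cong K_i(\Fp)\ip$. These are finitely generated $\Z\ip$-modules, so it only remains to show that $\chi_n$ is surjective on them.

By \cite{An}, $MU/I_n$ can be made an $\mathbb E_1$-algebra over $MU$. The composite
\[ \Perf(MU/I_n)\longrightarrow\C_n\otimes MU\longrightarrow\T \]
is given by tensoring with the discrete right module $H\Fp=\pi_0(MU/I_n)$. It induces an equivalence on $K\ip$ by lemma \ref{le:truncate}. So the second functor is surjective on $K_*\ip$, and by theorem \ref{th:main} so is $\chi_n$.
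\end{proof}

\begin{cor}\label{cor:tower}
For $n\ge1$, the map $K(\C_{n+1})\ip\to K(\C_n)\ip$ is null, and
\[ K(L_n^fS)\ip\simeq K(L_nS)\ip\simeq K(\Z_{(p)})\ip\oplus\Sigma K(\Fp)\ip. \]
\end{cor}

\begin{proof}
The spectrum $\bp{n-1}$ is the cone of the even degree self map $v_n$ of $\bp n$. By additivity, $\chi_n$ is null on $K(\C_{n+1})$, which proves the first statement. Hence the cofibre sequence $K(\C_{n+1})\to K(S_{(p)})\to K(L_n^fS)$ splits after inverting $p$. Finally $K(S_{(p)})\ip\simeq K(\Z_{(p)})\ip$ by lemma \ref{le:truncate}, and theorem \ref{th:telescope} compares $L_n^fS$ with $L_nS$.
\end{proof}

Say that a triangulated subcategory is \emph{$p$-saturated} if it contains $X$ whenever it contains the wedge of $p$ copies of $X$. Let $\chi_0$ be the ordinary Euler characteristic on $\C_0$.

\begin{cor}
The non-zero $p$-saturated triangulated subcategories of finite $p$-local spectra are precisely the subcategories
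\[ \{X\in\C_n\;:\;\chi_n(X)\in m\Z\}, \]
where $n\ge0$, and $m$ is either zero or a positive integer prime to $p$.
\end{cor}

\begin{proof}
A non-zero triangulated subcategory is dense in a unique $\C_n$ \cite{HS}. By \cite{Th} it consists of the objects whose class lies in some subgroup $H$ of $K_0(\C_n)$. It is $p$-saturated exactly when $K_0(\C_n)/H$ has no $p$-torsion. This means that $H$ is the preimage of a $\Z\ip$-submodule of $K_0(\C_n)\ip$, and $\chi_n$ identifies the latter group with $\Z\ip$.
\end{proof}

Combining corollary \ref{cor:finite} with the splitting of Grothendieck groups in \cite[Section 7]{Ch1} gives the following.

\begin{cor}
Let $\A$ be a thick subcategory of finite spectra. Then $K_0(\A)$ modulo torsion is free abelian, with one generator for each factor in the Krull-Schmidt decomposition of $\A$.
\end{cor}

\section{Questions}

\subsection{The $p$-primary part}
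By corollary \ref{cor:finite}, the kernel of $\chi_n\colon K_0(\C_n)\to\Z$ is a $p$-primary torsion group, and its image has $p$-power index. Neither is known in general. For $n=2$ the kernel is zero at odd primes and infinite at $p=2$ \cite{Le}. Levy asks whether the index is the order of a maximal finite $p$-subgroup of the Morava stabiliser group of height $n-1$; see \cite{CH} for lower bounds at $p=2$. Chebolu \cite{Ch2} conjectures that $K_0(\C_{n+1})\to K_0(\C_n)$ is zero, and corollary \ref{cor:tower} gives this only up to $p$-primary torsion.

The proof of theorem \ref{th:main} filters the fibre of $K(\D)\to K(\D\otimes MU)$ integrally. There is one layer for each $X(m)$, namely the cone of the map which $Q$ induces on $K$-theory. Can these layers be computed in degrees $0$ and $-1$ when $\D=\C_n$?

\subsection{The $K(n)$-local sphere}
Theorem \ref{th:formula} requires even cobordism, so it does not apply to $L_{K(n)}S$. Is $K(L_nS_p)\to K(L_{K(n)}S)$ an equivalence after inverting $p$? For $n=1$ this holds even integrally \cite{Le}. By theorem \ref{th:main}, the $p$-torsion part of the question depends only on the ring $MU\wedge L_{K(n)}S$.

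\end{document}
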